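# When Does Search Destroy Reciprocity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonneton and Sandmann (2026) give sufficient conditions on output under which random search replaces Becker's reciprocal partner rankings with consensus. I obtain conditions that are necessary and sufficient. For smooth, strictly complementary output, weak probabilistic assortative matching fails in every equilibrium if and only if both marginal products are non-negative at the top pair or both are non-positive at the bottom pair. Parallel characterizations hold for weak reciprocity, for consensus and, with one class of outputs excepted, for strict reciprocity. Necessity rests on a partial converse to the mimicking lemma: discounted frictionless payoffs can be implemented exactly as values of search in a non-stationary equilibrium. In steady states with frequent meetings, thin-tailed shocks and comparable pools, strict complementarity alone destroys reciprocity.

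## 1. Introduction

Partner rankings in the frictionless market of Becker (1973) are mutual: each type is the surplus-maximizing partner of its own surplus-maximizing partner. Bonneton and Sandmann (2026, henceforth BS) show that random search can make this impossible. Their main result, Theorem 4, gives two sufficient conditions on output. Under either, every equilibrium exhibits *consensus*, meaning that an interval of types on each side shares one likeliest partner. Three successively stronger sorting properties then fail: weak reciprocity, weak probabilistic positive assortative matching (weak P-PAM), and P-PAM.

Can the conditions be weakened, or dropped? This paper shows that they cannot be dropped, and determines how far they can be weakened for each conclusion.

**Consensus.** Theorem 1 replaces the two conditions of BS by a single weaker one, which I call dominance. A pair consists of mutual likeliest partners in every equilibrium if and only if it is dominant. For analytic output, consensus at a pair holds in every equilibrium if and only if the pair is dominant and neither type has an exact duplicate. Supermodularity is not required.

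**Reciprocity.** The main result, Theorem 2, concerns smooth output with $f_{12}>0$. It shows that the global boundary condition of BS is necessary for ruling out weak reciprocity. The other two properties are ruled out under strictly weaker conditions, which involve only the four marginal products at $(0,0)$ and $(1,1)$. Two suitable signs at the same corner rule out weak P-PAM, and a single one rules out P-PAM. These conditions are also necessary. The statement about P-PAM assumes a mild regularity of equilibrium and excludes outputs that increase in one type and decrease in the other.

Necessity is the difficult direction. Reciprocity requires two curves, one for each population, to coincide exactly, so an approximate construction does not suffice. Theorem 3 supplies an exact one.

**Small frictions.** Theorem 4 needs no boundary condition. With thin-tailed shocks and comparable pool densities, every strictly complementary output generates consensus at both corners in every steady state with sufficiently frequent meetings.

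**Related literature.** The model and the sorting concepts are those of BS, who build on Shimer and Smith (2000). My impossibility proofs rest on their mimicking lemma and refine their arguments for productive and positional disadvantage. Sandmann and Bonneton (2025) prove existence of non-stationary equilibria. Bonneton and Sandmann (2025) derive weakest conditions for assortative matching outside steady state when utility is non-transferable. BS also refer to a companion paper, which I have not seen, on exponential shocks and the effect of frictions; it may overlap with Theorem 4 in that special case.

Recovering output from surplus, as in the next subsection, is the idea behind identification in Hagedorn, Law and Manovskii (2017). The proof of Theorem 3 uses Laplace's method and the rapid-switching argument of relaxed control theory (Warga, 1962).

### 1.1 A stripped-down example

Complementarity alone does not destroy reciprocity. Take uniform pools maintained by entry, meeting rate $\lambda$, discount rate $\rho$, equal bargaining weights and logistic shocks. A meeting with surplus $s$ then yields the expected gain $G(s)=\log(1+e^s)$. Define
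$$V(x)=\frac{\lambda}{2\rho}\int_0^1G\big(1-(x-y)^2\big)\,dy,\qquad f(x,y)=1-(x-y)^2+V(x)+V(y).$$

**Result 1.** *This output has $f_{12}=2$ and admits a steady state in which every type's unique likeliest partner is its equal.*

*Proof.* With values $V$, surplus is $1-(x-y)^2$. The definition of $V$ is then the steady-state value equation. ∎

Here $f_1(0,0)>0>f_1(1,1)$. Extreme types have few suitable partners, which makes them cheap. They are also less productive than their neighbors, and the two effects cancel. Theorem 2 shows that these signs at the corners are all that such a cancellation requires.

## 2. The Model

### 2.1 Surplus and values of search

Populations $X$ and $Y$ have types in $[0,1]$, and output is $f\in\mathcal C^1$. Unmatched agents have densities $\mu^X_t,\mu^Y_t$ and discount at rate $\rho>0$. An agent of population $X$ meets type $y$ at rate $\lambda_t\mu^Y_t(y)$. The pair draws a shock $\xi\sim\Xi_t$ and can produce $f(x,y)+\xi$. Gains from trade are split with weights $\alpha^X,\alpha^Y\in(0,1)$ that sum to one. The shock has a finite mean and a positive continuous density on the interior of its support $[\underline\xi_t,\infty)$, where $-\infty\le\underline\xi_t<-\max f$.

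Given values of search $V^X_t,V^Y_t$, write
$$S_t(x,y)=f(x,y)-V_t^X(x)-V_t^Y(y),\qquad G_t(s)=\mathbb E(s+\xi)^+ .$$
A meeting ends in a match with probability $m_t=G_t'(S_t)$, which is strictly increasing in surplus $S_t$. Let
$$\nu^Y_t=\alpha^X\lambda_t\mu^Y_t,\qquad \nu^X_t=\alpha^Y\lambda_t\mu^X_t,\qquad h_t(x)=\lambda_t\int m_t(x,y)\mu^Y_t(y)\,dy .$$
With entry flows $\eta^X_t\ge0$, an equilibrium satisfies
$$\dot\mu^X_t=\eta^X_t-h_t\mu^X_t,\tag{1}$$
$$V^X_t(x)=\int_t^\infty e^{-\rho(\tau-t)-\int_t^\tau h_s(x)ds}\Big[h_\tau(x)V^X_\tau(x)+\int G_\tau(S_\tau(x,y))\nu_\tau^Y(y)\,dy\Big]d\tau,\tag{2}$$
and the symmetric equations for $Y$. As in BS, meeting rates are locally integrable and values discounted to date zero are bounded. Equation (2) implies
$$\dot V^X_t(x)=\rho V^X_t(x)-\int G_t(S_t(x,y))\,\nu^Y_t(y)\,dy.\tag{3}$$
Conversely, any bounded solution of (3) satisfies (2), as one sees by differentiating $e^{-\rho\tau-\int_t^\tau h_s ds}V^X_\tau$. Since entry can maintain any constant pools, a time-invariant solution of (3) and its counterpart for $Y$ gives a steady state.

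An *environment* specifies all primitives other than $f$. I consider only dates at which search is *active*: both populations have a positive probability of a future meeting. "In every equilibrium" means at every such date, in every equilibrium of every environment. An equilibrium is *regular* if the shock densities $G_t''(S_t(x,y))$ are uniformly bounded and total individual meeting rates grow at most polynomially in $t$. Every steady state is regular.

**Lemma 1** (BS, Lemma 1 and Corollary 1). *Define*
$$Q^X_t(dy\mid x)=\int_t^\infty e^{-\rho(\tau-t)-\alpha^X\int_t^\tau h_s(x)ds}\,m_\tau(x,y)\,\nu^Y_\tau(y)\,d\tau\,dy .$$
*This measure has mass below one. Values are continuously differentiable in type, and*
$$V^X_t(x')-V^X_t(x)\ge\int[f(x',y)-f(x,y)]\,Q^X_t(dy\mid x),\qquad {V^X_t}'(x)=\int f_1(x,y)\,Q^X_t(dy\mid x).$$
*The same holds for $Y$.*

I write $q$ for the mass of the relevant measure. Active search gives $q\in(0,1)$. Time subscripts are dropped when the date is fixed.

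### 2.2 Sorting

The likeliest partners are $Y^\star(x)=\arg\max_yS(x,y)$ and $X^\star(y)=\arg\max_xS(x,y)$. The following notions are from BS.

- *Weak reciprocity:* no pair has both $y<\min Y^\star(x)$ and $x<\min X^\star(y)$, and no pair has both $y>\max Y^\star(x)$ and $x>\max X^\star(y)$.
- *Weak P-PAM:* every upper contour set of $S$ is a lattice with convex sections. For supermodular $f$, this is equivalent to weak reciprocity together with single-peakedness of $S$ in each argument (BS, Theorem 2).
- *P-PAM:* for supermodular $f$, weak P-PAM together with *peak reciprocity*, $y\in Y^\star(x)\iff x\in X^\star(y)$ (BS, Definition 3 and Remark 1).
- *Consensus at $(\bar x,\bar y)$:* $X^\star(y)=\{\bar x\}$ for all $y$ near $\bar y$, and $Y^\star(x)=\{\bar y\}$ for all $x$ near $\bar x$.

Consensus at any pair other than $(0,1)$ and $(1,0)$ violates weak reciprocity. To see this, move both types slightly in the same direction.

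## 3. Consensus

Fix $(\bar x,\bar y)$ and let $\Delta(x,y)=f(\bar x,y)-f(x,y)$ be the advantage of $\bar x$ over $x$ with partner $y$. Each of the following requirements is imposed on both populations.

The pair is *dominant* if the advantage with partner $\bar y$ is non-negative and at least as large as with any other partner:
$$\Delta(x,\bar y)\ge\max\{0,\Delta(x,y)\}\qquad\text{for all }x,y.$$
It has *no duplicates* if $\Delta(x,\cdot)\not\equiv0$ for every $x\ne\bar x$. It is *non-degenerate* if, for some integer $k\ge1$, the function $A(x,y)=\Delta(x,y)/|x-\bar x|^k$ extends continuously to the square and, for every $x$, either $A(x,\bar y)\neq0$ or $A(x,\cdot)\ne0$ almost everywhere.

**Theorem 1 (Consensus).**

1. *In every equilibrium $\bar x\in X^\star(\bar y)$ and $\bar y\in Y^\star(\bar x)$ if and only if the pair is dominant.*
2. *At a dominant, non-degenerate pair there is consensus in every equilibrium.*
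3. *If $f$ is real-analytic on a neighborhood of the square, there is consensus at $(\bar x,\bar y)$ in every equilibrium if and only if the pair is dominant and has no duplicates.*

*Both equivalences remain true if only steady states are considered.*

Part 2 contains Theorem 4 of BS. Their first condition requires that $\bar x$ and $\bar y$ be the unique best partners for *all* types, with regular peaks and peak increasing differences. This gives dominance and $A(\cdot,\bar y)>0$, with $k=1$ at a boundary peak and $k=2$ at an interior one. Their second condition, at a corner $(b,b)$, gives dominance and makes $b$ the unique maximizer of each $A(x,\cdot)$, with $k=1$.

The inclusion is strict. Neither condition covers $f=x^2y^2$, for which Theorem 1 gives consensus at both corners. Nor do they cover $f=5u^2v^2-u^2-v^2$ with $u=x-\frac12$ and $v=y-\frac12$, for which it gives consensus at the center.

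*Proof of sufficiency in parts 1 and 2.* Let $Q=Q^X(\cdot\mid\bar x)$. Lemma 1 gives
$$S(\bar x,y)-S(x,y)\ge\Delta(x,y)-\int\Delta(x,z)\,Q(dz).\tag{4}$$
At $y=\bar y$, dominance makes the right side non-negative, which proves sufficiency in part 1.

For part 2, divide the right side by $|x-\bar x|^k$. The quotient extends continuously to the square, and at $y=\bar y$ it equals
$$(1-q)A(x,\bar y)+\int[A(x,\bar y)-A(x,z)]\,Q(dz).$$
Both terms are non-negative. If the first vanishes, the integrand is positive almost everywhere, so the second is positive. By compactness, the quotient is positive for all $x$ and all $y$ near $\bar y$. Hence $X^\star(y)=\{\bar x\}$ for such $y$. The other population is symmetric. ∎

The rest of the proof is in Appendix A.

## 4. Which Outputs Rule Out Reciprocity?

Say that $f$ *rules out* a property if the property fails in every equilibrium. The *outward slopes* at the corner $b\in\{0,1\}$ are $(2b-1)f_1(b,b)$ and $(2b-1)f_2(b,b)$.

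**Theorem 2 (The limits of reciprocity).** *Let $f\in\mathcal C^\infty$ with $f_{12}>0$.*

1. *Output rules out weak reciprocity if and only if, for some $b\in\{0,1\}$, $f(b,b)\ge f(x,b)$ and $f(b,b)\ge f(b,y)$ for all $x,y$.*
2. *Output rules out weak P-PAM if and only if both outward slopes are non-negative at one of the two corners.*
3. *Unless $f_1f_2<0$ everywhere, output rules out P-PAM in regular equilibria if and only if at least one of the four outward slopes is non-negative.*

*The "if" statements need only $f\in\mathcal C^2$. When a condition fails, the property holds at date zero of a regular equilibrium with strictly positive pools and meeting rates, whatever the discount rate and bargaining weights.*

When $f_{12}>0$, the hypotheses of BS reduce to the condition in part 1, so the "if" direction of that part is theirs. The following examples separate the three conditions.

| Output | Weak reciprocity | Weak P-PAM | P-PAM (regular equilibria) |
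|---|---|---|---|
| $xy$ | ruled out | ruled out | ruled out |
| $xy+\sin2\pi x+\sin2\pi y$ | possible | ruled out | ruled out |
| $xy+x-2(y-\frac12)^2$ | possible | possible | ruled out |
| $1-(x-y)^2+\theta[x(1-x)+y(1-y)]$, $\theta>0$ | possible | possible | possible |

At $\theta=0$ the last row is the horizontal example of BS, which rules out all three properties. That example therefore lies exactly on the frontier.

### 4.1 The obstruction at the corners

Lemma 1 gives
$$D_1S(x,y)=(1-q)f_1(x,y)+\int[f_1(x,y)-f_1(x,z)]\,Q^X(dz\mid x).$$
Since $f_{12}>0$, it follows that
$$D_1S(x,1)>(1-q)f_1(x,1),\qquad D_1S(x,0)<(1-q)f_1(x,0),\tag{5}$$
and symmetrically for $D_2S$.

*Proof of "if" in parts 1 and 2.* In part 1, the pair $(b,b)$ is dominant. It is non-degenerate with $k=1$, because each $A(x,\cdot)$ is strictly monotone. Theorem 1 applies.

In part 2, suppose $b=1$; the case $b=0$ is symmetric. By (5), both partial derivatives of $S$ are positive near $(1,1)$. For $x,y<1$ close to $1$, we get $S(x,y)<\min\{S(x,1),S(1,y)\}$. Some upper contour set thus contains $(x,1)$ and $(1,y)$ but not their meet. ∎

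For part 3, Appendix B.1 shows that a reciprocal ridge must cross the interior from corner to corner, unless it fills two edges of the square. Both derivatives of $S$ then vanish at both corners, and (5) forces all four outward slopes to be negative.

### 4.2 Which values can search generate?

Call $W^X$ an *interior schedule* if
$${W^X}'(x)=f_1(x,g(x))$$
for a smooth $g:[0,1]\to(0,1)$ with $g'>0$. This is the frictionless payoff of population $X$ when $x$ is assigned to $g(x)$. Interior schedules for $Y$ are defined symmetrically. The two underlying assignments need not be related.

**Theorem 3 (Implementation).** *Let $f\in\mathcal C^\infty$ with $f_{12}>0$. Fix a discount rate, bargaining weights, interior schedules $W^X,W^Y$, and $\delta\in(0,1)$. There is an environment with a regular equilibrium, having strictly positive pools and meeting rates at all dates, in which $V^X_0-\delta W^X$ and $V^Y_0-\delta W^Y$ are constant.*

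The proof, in Appendix B.2, runs (3) forward from the desired initial values. This equation is unstable, and its solution is an equilibrium provided it stays bounded. At any values near the two schedules, a finite mixture of meeting regimes would hold them at rest. Rapid alternation among these regimes imitates the mixture, and re-choosing the regimes once per period keeps the accumulated error small forever.

Theorem 3 explains why only the corners matter. To place a ridge at $y=\gamma(x)$, one needs $\delta f_1(x,g(x))=f_1(x,\gamma(x))$. In the interior this can always be solved for $\delta$ near one. Where the ridge reaches the top edge, $g$ must stay below $1$, and this happens exactly when the marginal product there is negative. Appendix B.3 turns this observation into the "only if" statements.

## 5. Small Frictions

The equilibria of Theorem 3 use highly uneven pools. With comparable pools and frequent meetings, no condition at the corners is needed. Let $e(s)=\mathbb E[\xi-s\mid\xi\ge s]$.

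**Theorem 4 (Consensus without boundary conditions).** *Let $f\in\mathcal C^2$ with $f_{12}>0$. Fix the discount rate, the bargaining weights, $R\ge1$, and a shock distribution with $e(s)/s\to0$ as $s\to\infty$. There is $\bar\lambda$ with the following property. Every steady state in which both pool densities take values in $[\underline\mu,R\underline\mu]$, for some $\underline\mu$ with $\lambda\underline\mu\ge\bar\lambda$, exhibits consensus at both $(0,0)$ and $(1,1)$.*

The tail condition holds whenever the survival function is log-concave, since $e$ is then non-increasing. The intuition is a comparison of rates. As meetings become frequent, the share $1-q$ of a productivity advantage that values fail to reflect vanishes faster than the mismatch a boundary type accepts. Positional disadvantage therefore prevails. The proof is in Appendix C.

The threshold theorem for contours in BS (their Theorem 3) uses its boundary condition only to show that $b\in X^\star(b)\cap Y^\star(b)$ for $b=0,1$. In the steady states of Theorem 4, it therefore holds without that condition. This brings in outputs such as $(1+x)(1+y)$.

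## 6. Discussion

A prediction that holds in every environment must be a restriction on output alone. Theorems 1 and 2 identify these restrictions for the conclusions of BS. Outside them, whether rankings are reciprocal depends on the pools, the shocks and their expected paths.

The results leave two questions open. First, the equilibria that establish necessity in Theorem 2 are non-stationary, and the sorting property is obtained at one date. Their values, individual meeting rates and shock densities are bounded, but entry grows without bound. They belong to the class covered by Theorem 4 of BS, although not to the bounded-entry class for which BS prove existence. Result 1 shows that P-PAM also occurs in steady states, but I do not characterize the outputs for which it does.

Second, when $f_1f_2<0$ everywhere, Appendix B.1 shows that P-PAM in a regular equilibrium requires a ridge that fills two edges of the square. I do not determine when such a ridge can arise.

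## Appendix A. Consensus

**Proof of necessity in Theorem 1, part 1.** Let $\xi-\underline\xi$ be unit exponential, with $\underline\xi<-\max f$. Then $G(s)=e^{s+\underline\xi}$ for $s\le\max f$. For $N>0$ and a positive continuous probability density $\omega$, define $V^X>0$ by
$$\rho V^X(x)\,e^{V^X(x)}=N\int e^{f(x,y)}\omega(y)\,dy,$$
and define $V^Y$ symmetrically. With $\nu^Z=N\omega\,e^{V^Z-\underline\xi}$ for $Z=X,Y$, these values form a steady state.

Suppose $\bar x\in X^\star(\bar y)$ in all such steady states, so that $\Delta(x,\bar y)\ge V^X(\bar x)-V^X(x)$. As $N\to0$ values vanish, which gives $\Delta(x,\bar y)\ge0$. As $N\to\infty$ values diverge while their differences stay bounded. Taking logarithms in the defining equation yields
$$V^X(\bar x)-V^X(x)\longrightarrow\log\frac{\int e^{f(\bar x,y)}\omega(y)\,dy}{\int e^{f(x,y)}\omega(y)\,dy}.$$
Concentrating $\omega$ at $z$ gives $\Delta(x,\bar y)\ge\Delta(x,z)$. The other population is symmetric. ∎

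**Proof of Theorem 1, part 3.** Dominance is necessary by part 1. A duplicate of $\bar x$ has the same value as $\bar x$, by Lemma 1 applied in both directions. It then has the same surplus, which precludes consensus.

Conversely, suppose the pair is dominant and has no duplicates. Let $k$ be the least order for which $\partial_x^k\Delta(\bar x,\cdot)\not\equiv0$. Then $\Delta(x,y)=(x-\bar x)^kB(x,y)$ with $B$ analytic. No $B(x,\cdot)$ vanishes identically, so each is non-zero almost everywhere.

If $\bar x$ were interior and $k$ odd, dominance on the two sides of $\bar x$ would make both $B(\bar x,\cdot)$ and $-B(\bar x,\cdot)$ attain a non-negative maximum at $\bar y$. This would force $B(\bar x,\cdot)\equiv0$. Hence $A\equiv B$ or $A\equiv-B$. The pair is non-degenerate, and part 2 applies. ∎

## Appendix B. Which Outputs Rule Out Reciprocity?

### B.1 The obstruction to P-PAM

**Proof of "if" in Theorem 2, part 3.** Suppose peak reciprocity holds at an active date of a regular equilibrium. I show that either all four outward slopes are negative or $f_1f_2<0$ everywhere.

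*Step 1: values are twice continuously differentiable.* Lemma 1 gives $|D_1S_\tau|\le2\max|f_1|$. By regularity, $D_1m_\tau=G_\tau''(S_\tau)D_1S_\tau$ is uniformly bounded, and it is continuous in $x$. Write ${V^X_t}'(x)=\int f_1\,dQ^X_t$ as an integral over $(\tau,y)$. The $x$-derivative of its integrand is continuous in $x$ and bounded by $e^{-\rho(\tau-t)}\nu^Y_\tau(y)$ times a polynomial in $\tau$. Dominated convergence gives $V^X\in\mathcal C^2$, and likewise $V^Y\in\mathcal C^2$.

*Step 2: the ridge is continuously differentiable.* Let $x\in(0,1)$ and $y\in Y^\star(x)$. By peak reciprocity, $x$ is an interior maximizer of $S(\cdot,y)$, so $f_1(x,y)={V^X}'(x)$. Since $f_{12}>0$, this equation determines $y=\gamma(x)$ uniquely. By continuity it also has a unique solution $\gamma(x)\in[0,1]$ at $x=0$ and $x=1$. The mean value theorem shows that $\gamma\in\mathcal C^1[0,1]$, with $\gamma'=({V^X}''-f_{11})/f_{12}$. Define $\beta\in\mathcal C^1[0,1]$ symmetrically for $X^\star$. Strict supermodularity makes the set of reciprocal pairs monotone, so $\gamma$ and $\beta$ are non-decreasing.

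*Step 3: the ridge cannot peel off an edge.* Let $O=\{x\in(0,1):0<\gamma(x)<1\}$. On $O$ we have $\beta(\gamma(x))=x$, so $\gamma'$ is bounded away from zero there. At a boundary point of $O$ inside $(0,1)$, the function $\gamma$ would have an interior extremum and hence zero derivative. This contradicts continuity of $\gamma'$. So $O$ is either empty or all of $(0,1)$. The same holds for the corresponding set for $\beta$, and the two sets are empty together.

If they are non-empty, $\gamma$ and $\beta$ are mutually inverse increasing bijections. Then $D_1S=D_2S=0$ at $(0,0)$ and at $(1,1)$. By (5), all four outward slopes are negative.

If they are empty, $\gamma$ and $\beta$ are constant, and monotonicity leaves only $(\gamma,\beta)\equiv(0,1)$ or $(1,0)$. In the first case $D_1S(x,0)=0$ and $D_2S(1,y)=0$ for all $x,y$. By (5), $f_1(x,0)>0>f_2(1,y)$, and $f_{12}>0$ then gives $f_1>0>f_2$ everywhere. The second case is symmetric. ∎

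### B.2 Implementation

Write $\|\cdot\|$ for the $\mathcal C^2$ norm. Extend $f$ smoothly to a neighborhood of the square on which $f_{12}>0$.

Let $\mathcal G$ be the set of functions $G(s)=\int(s-u)^+p(u)\,du$, where $p$ is a smooth, bounded, strictly positive probability density on $\mathbb R$ with finite mean. Each is the gain function of an admissible shock, and $G''=p$. The class is closed under translation and has two further properties.

- **(G1)** On any compact interval, $e^{s/\varepsilon^2}$ coincides with a positive multiple of an element of $\mathcal G$. To obtain one, make the second derivative decay rapidly to the right of the interval.
- **(G2)** If $G\in\mathcal G$, $D$ is smooth with compact support, and $|D''|\le G''/2$, then $G+D\in\mathcal G$. Indeed, $\int D''=0$ and $D(s)=\int(s-u)^+D''(u)\,du$.

**Lemma 2 (Exact representation).** *Let $W$ be an interior schedule for $X$. There are constants $a$, $r>0$ and $M$, types $z_0,\dots,z_J$, and weights $\kappa_0,\dots,\kappa_J>0$ with the following property. Every smooth $U$ with $\|U-W-a\|<r$ satisfies*
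$$\rho U(x)=\sum_{j=0}^J\kappa_jG_j\big(f(x,z_j)-U(x)\big)\qquad\text{for all }x\in[0,1],$$
*for some $G_j\in\mathcal G$ with $G_j''\le M$.*

*Proof.* Let $g$ be the assignment underlying $W$, and let $\sigma_z=f(\cdot,z)-W$.

*Step 1: small residuals can be absorbed.* We have $\sigma_1'(x)=f_1(x,1)-f_1(x,g(x))>0$ on $[0,1]$. Let $\sigma$ and $\varphi$ be smooth, with $\sigma$ close to $\sigma_1$. Then $\varphi\circ\sigma^{-1}$ extends to a smooth function $D$, supported in a fixed compact interval, with $\|D\|\le C\|\varphi\|$. Fix $G\in\mathcal G$. By (G2), there is $\theta>0$ such that, whenever $\|\sigma-\sigma_1\|<\theta$ and $\|\varphi\|<\theta$,
$$G(\sigma)+\varphi=\tilde G(\sigma)\quad\text{for some }\tilde G\in\mathcal G\text{ with }\tilde G''\le2G''.\tag{6}$$

*Step 2: approximation.* Choose $a$ so that $\phi=\rho(W+a)-G(\sigma_1)$ is positive. Extend $g$ to a compact interval $I$ containing $[0,1]$ in its interior, keeping $g'>0$ and $0<g<1$. Extend $W$ by its defining equation. For $x,u\in I$,
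$$\sigma_{g(u)}(u)-\sigma_{g(u)}(x)=\int_u^x\big[f_1(s,g(s))-f_1(s,g(u))\big]ds=(x-u)^2\chi(x,u),$$
where $\chi$ is smooth and strictly positive.

Take a smooth $w\ge0$, supported in the interior of $I$, with $w(x)=\phi(x)\sqrt{\chi(x,x)/\pi}$ on $[0,1]$. Then
$$\frac1\varepsilon\int_I e^{[\sigma_{g(u)}(x)-\sigma_{g(u)}(u)]/\varepsilon^2}w(u)\,du=\int e^{-v^2\chi(x,x+\varepsilon v)}\,w(x+\varepsilon v)\,dv .$$
As $\varepsilon\to0$, the right side converges to $\phi$ in $\mathcal C^2[0,1]$, by differentiation under the integral and dominated convergence. For fixed $\varepsilon$, Riemann sums of the left side converge in $\mathcal C^2$. Each non-zero term is a positive multiple of $e^{\sigma_z(x)/\varepsilon^2}$ for some $z\in(0,1)$. By (G1), there are therefore $z_j$, $\kappa_j>0$ and $G_j\in\mathcal G$ with
$$\Big\|\phi-\sum_{j=1}^J\kappa_jG_j(\sigma_{z_j})\Big\|<\theta/2 .$$

*Step 3: exactness.* For $U$ near $W+a$, put $\sigma^U_z=f(\cdot,z)-U+a$ and
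$$\varphi=\rho U-G(\sigma^U_1)-\sum_{j=1}^J\kappa_jG_j(\sigma^U_{z_j}).$$
By continuity, $\|\varphi\|<\theta$ and $\|\sigma_1^U-\sigma_1\|<\theta$ whenever $\|U-W-a\|$ is below some $r>0$. Apply (6), set $z_0=1$, $\kappa_0=1$ and $G_0=\tilde G$, and translate the argument of every $G_j$ by $a$. ∎

**Proof of Theorem 3.** Apply Lemma 2 to both populations. Let $\mathbf W=(W^X+a^X,W^Y+a^Y)$. Let $\mathcal B$ be the open ball around $\mathbf W$ in $\mathcal C^2\times\mathcal C^2$, under the maximum norm, whose radius $r$ is the smaller of the two radii.

A *regime* $c=(G,\nu^X,\nu^Y)$ consists of $G\in\mathcal G$ and two finite measures on $[0,1]$. For $U=(U^X,U^Y)$ and $S=f-U^X-U^Y$, define
$$\Phi_c(U)=\rho U-\Big(\int G(S(\cdot,y))\,\nu^Y(dy),\ \int G(S(x,\cdot))\,\nu^X(dx)\Big).$$
Equation (3) and its counterpart for $Y$ read $\dot V=\Phi_c(V)$. On bounded sets, $\Phi_c$ is bounded and Lipschitz, with constants that depend on $c$ only through $G$ and the masses of the two measures. For fixed $U$ and $G$, the value $\Phi_c(U)$ is continuous under weak convergence of the measures, because $y\mapsto G(S(\cdot,y))$ and $x\mapsto G(S(x,\cdot))$ are continuous maps into $\mathcal C^2$.

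*Step 1: every smooth $U\in\mathcal B$ is a rest point of a mixture.* Let $n$ be the total number of terms in the two representations given by Lemma 2. To the $j$th term for $X$, associate the regime
$$G(s)=G_j\big(s+U^Y(z_j)\big),\qquad\nu^Y=\text{a point mass of size }n\kappa_j\text{ at }z_j,\qquad\nu^X=0 .$$
Treat the terms for $Y$ symmetrically. The resulting regimes satisfy $\sum_{i=1}^n\Phi_{c_i}(U)=0$. Their masses and shock densities are bounded by a constant $\bar M$ that does not depend on $U$.

*Step 2: one period.* Fix a smooth $U\in\mathcal B$, a tolerance $\varepsilon>0$, and two positive continuous starting densities of mass at most $\bar M+1$. Let $N$ be large. Replace the measures in each $c_i$ by positive continuous densities of mass at most $\bar M+1$, chosen so that $\|\sum_i\Phi_{c_i}(U)\|\le1/N$.

During one unit of time, cycle $N$ times through the $n$ regimes, in spells of equal length. In the first fraction $1/N$ of each spell, move the densities linearly from their previous values to the new ones. The resulting path $c(t)$ satisfies
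$$\Big\|\int_0^t\Phi_{c(s)}(U)\,ds\Big\|\le C/N\qquad\text{for }t\le1,$$
with $C$ independent of $N$. The maps $\Phi_{c(s)}$ have a common Lipschitz constant $L$ on the unit ball around $U$, also independent of $N$. By Gronwall's inequality, for large $N$ the solution of $\dot V=\Phi_{c(t)}(V)$ starting at $U$ exists on $[0,1]$ and satisfies
$$\|V_t-U\|\le Ce^L/N<\varepsilon .$$

This solution is smooth in type. Indeed, given the path of $V^Y$, each $V^X_t(x)$ solves a scalar differential equation whose right side and initial value depend smoothly on the parameter $x$. The same is true of $V^Y_t(y)$.

*Step 3: the whole path.* Set $V_0=\delta\mathbf W$ and $T=\rho^{-1}\log(1/\delta)$. Without meetings, the solution would reach $\mathbf W$ at date $T$. On $[0,T]$, use a fixed $G\in\mathcal G$ and constant positive densities small enough that $\|V_T-\mathbf W\|<r/2$.

For $k=1,2,\dots$, apply Step 2 on $[T+k-1,T+k]$, with $U=V_{T+k-1}$ and $\varepsilon=2^{-k-1}r$. These tolerances sum to $r/2$, so the path never leaves $\mathcal B$ after date $T$. It is thus a bounded solution of (3), and it satisfies (2).

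*Step 4: the pools.* The densities $\nu^Z_t(z)$ are positive, jointly continuous and piecewise linear in $t$, with finitely many pieces in each bounded interval. Hence $\ell(t)=\max_{Z,z}|\dot\nu^Z_t(z)|/\nu^Z_t(z)$ is locally bounded. Put
$$\lambda_t=\exp\Big(-\int_0^t\ell(s)\,ds\Big),\qquad\mu^Y_t=\frac{\nu^Y_t}{\alpha^X\lambda_t},\qquad\mu^X_t=\frac{\nu^X_t}{\alpha^Y\lambda_t}.$$
Both pools are positive and non-decreasing in $t$, so (1) defines non-negative entry flows. Individual meeting rates and shock densities are bounded, so the equilibrium is regular. ∎

### B.3 Equilibria with reciprocity

Consider a segment from $(x_0,y_0)$ to $(x_1,y_1)$ in the square, where $x_0<x_1$, $y_0<y_1$, $\min\{x_0,y_0\}=0$ and $\max\{x_1,y_1\}=1$. Let $y=\gamma(x)$ be the line through it. Call the segment *admissible* if the following conditions hold, together with their counterparts with the populations interchanged:

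- if $y_1=1$, then $f_1(x_1,1)<0$, and $f(x,1)<f(x_1,1)$ for all $x>x_1$;
- if $y_0=0$, then $f_1(x_0,0)>0$, and $f(x,0)<f(x_0,0)$ for all $x<x_0$.

Call it *monotone* if, in addition, each applicable derivative inequality holds all the way along the edge, from the endpoint to the corner $(1,1)$ or $(0,0)$.

**Lemma 3 (A common ridge).** *For every admissible segment, there is an equilibrium as in Theorem 3 with the following property at date zero. The unique likeliest partner of $x$ is the point of $[0,1]$ nearest to $\gamma(x)$, and that of $y$ is the point of $[0,1]$ nearest to $\gamma^{-1}(y)$. Weak reciprocity holds. If the segment is monotone, weak P-PAM holds.*

*Proof.* I construct the schedule for $X$. The schedule for $Y$ is constructed symmetrically, with the same $\delta$.

*Step 1: along the segment.* For $\delta$ near one, the equation
$$\delta f_1(x,g_\delta(x))=f_1(x,\gamma(x))$$
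defines a smooth function $g_\delta$ on a fixed neighborhood of $[x_0,x_1]$. As $\delta\to1$, $g_\delta\to\gamma$ in $\mathcal C^1$, so $g_\delta'>0$ for $\delta$ near one.

We also have $g_\delta(x_1)<1$. If $y_1<1$, this follows by continuity. If $y_1=1$, it follows from $f_1(x_1,1)/\delta<f_1(x_1,1)$ and $f_{12}>0$. Similarly, $g_\delta(x_0)>0$. Set $g=g_\delta$ on $[x_0,x_1]$.

*Step 2: beyond the segment.* Suppose $x_1<1$, so that $y_1=1$. Let $x'>x_1$ solve $g_\delta(x')=1$. As $\delta\to1$, $x'\to x_1$. By admissibility, for $\delta$ near one we have $f(x,1)\le f(x',1)$ for all $x\ge x'$. Fix such a $\delta$.

For small $\varepsilon>0$, let $g=g_\delta$ on $[x_1,x'-\varepsilon]$. Continue $g$ smoothly up to $1$, keeping $g'>0$ and $g<1$. Then $g=1-O(\varepsilon)$ on $[x'-\varepsilon,1]$. If $W$ is the schedule generated by $g$, the function $\psi=f(\cdot,1)-\delta W$ satisfies
$$\psi'(x)=\begin{cases}f_1(x,1)-f_1(x,\gamma(x))<0,&x_1<x\le x'-\varepsilon,\\[2pt](1-\delta)f_1(x,1)+O(\varepsilon),&x'-\varepsilon\le x\le1.\end{cases}$$
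The decline of $\psi$ over the first interval has a positive limit as $\varepsilon\to0$. Any rise from $x'-\varepsilon$ to a later point is $O(\varepsilon)$. So, for small $\varepsilon$, $\psi(x)<\psi(x_1)$ for all $x>x_1$. If the segment is monotone, then moreover $\psi'<0$ on $(x_1,1]$. If $x_0>0$, extend $g$ below $x_0$ in the mirror-image way.

*Step 3: rankings.* Implement the two schedules by Theorem 3, and let $S$ be surplus at date zero. For $x\in[x_0,x_1]$,
$$D_1S(x,y)=f_1(x,y)-f_1(x,\gamma(x)),$$
which has the sign of $y-\gamma(x)$. For $x>x_1$, supermodularity gives
$$S(x,y)-S(x_1,y)\le\psi(x)-\psi(x_1)<0,$$
and the case $x<x_0$ is analogous. Hence $S(\cdot,y)$ is uniquely maximized at the point of $[x_0,x_1]$ nearest to $\gamma^{-1}(y)$. This is also the nearest point of $[0,1]$, because $\gamma^{-1}(y)>x_1$ requires $x_1=1$ and $\gamma^{-1}(y)<x_0$ requires $x_0=0$. The statement for $Y^\star$ is symmetric.

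If $y$ lies below the likeliest partner of $x$, the pair $(x,y)$ is strictly below the line. If $x$ lies below the likeliest partner of $y$, the pair is strictly above it. These cases exclude each other, as do the two opposite cases. This is weak reciprocity.

If the segment is monotone, then $D_1S(x,y)\le\psi'(x)<0$ for $x>x_1$, and similarly $D_1S>0$ for $x<x_0$. Surplus is then single-peaked in $x$, and symmetrically in $y$. Weak P-PAM follows. ∎

**Proof of "only if" in Theorem 2.**

*Part 3.* If all four outward slopes are negative, the diagonal is a monotone admissible segment. Lemma 3 gives weak P-PAM with $Y^\star(x)=\{x\}$ and $X^\star(y)=\{y\}$. This is P-PAM.

*Part 2.* Suppose each corner has a negative outward slope. If $f_1(1,1)<0$, take the upper endpoint to be $(x_1,1)$, with $x_1<1$ close to $1$. Otherwise $f_2(1,1)<0$, and we take $(1,y_1)$ with $y_1<1$ close to $1$. Choose the lower endpoint near $(0,0)$ in the same way. The segment is admissible and monotone, so Lemma 3 gives weak P-PAM.

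*Part 1.* Suppose the condition fails at both corners. At the top, say that $\max f(\cdot,1)>f(1,1)$; the other possibility is symmetric. By Sard's theorem, $f(\cdot,1)$ has a regular value strictly between these two numbers. Let $x_1$ be the largest point at which this value is taken. Then $x_1<1$, $f_1(x_1,1)<0$, and $f(x,1)<f(x_1,1)$ for all $x>x_1$. Moreover, $x_1$ exceeds every maximizer of $f(\cdot,1)$. Take $(x_1,1)$ as the upper endpoint.

The same argument at the bottom gives one of two lower endpoints. The first is $(0,y_0)$ with $y_0\in(0,1)$, in which case the endpoints are correctly ordered. The second is $(x_0,0)$, with $x_0>0$ below every maximizer of $f(\cdot,0)$. In that case $x_0<x_1$, because strict supermodularity places the maximizers of $f(\cdot,0)$ weakly below those of $f(\cdot,1)$. In both cases the segment is admissible, and Lemma 3 gives weak reciprocity. ∎

## Appendix C. Small Frictions

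**Proof of Theorem 4.** It suffices to show that $X^\star(y)=\{1\}$ for $y$ near $1$. The other three statements follow by interchanging the populations and by reversing both type orders. Let $L=\max\{|f_1|,|f_2|\}$ over the square, and let $c=\min f_{12}>0$. Define
$$\mathcal M=\frac1\rho\int_0^1(1-z)\,m(1,z)\,\nu^Y(z)\,dz .$$

*Step 1: a sufficient condition.* In a steady state, $Q^X(dz\mid1)=(1-q)\,m(1,z)\nu^Y(z)\,dz/\rho$. Apply (4) with $\bar x=1$. The ratio $\Delta(x,z)/(1-x)$ is at least $-L$, and its $z$-derivative lies in $[c,\max f_{12}]$. Hence, for $x<1$,
$$\frac{S(1,y)-S(x,y)}{1-x}\ge(1-q)(c\mathcal M-L)-(1-y)\max f_{12}.$$
It is therefore enough to show that $\mathcal M\to\infty$ as $\lambda\underline\mu\to\infty$, uniformly over the steady states considered.

*Step 2: values diverge.* Let $v=V^X(1)$. The steady-state equations give
$$\rho\int V^X\nu^X=\iint G(S)\,\nu^X\nu^Y=\rho\int V^Y\nu^Y .$$
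Values are non-negative and, by Lemma 1, $L$-Lipschitz. The masses of $\nu^X$ and $\nu^Y$ have a bounded ratio. It follows that $-S\le C(1+v)$, with $C$ depending only on $f$, $R$ and the bargaining weights. Thus
$$\rho v\ge\alpha^X\lambda\underline\mu\;G\big(-C(1+v)\big).$$
Since $G$ is positive and increasing, $v\to\infty$ as $\lambda\underline\mu\to\infty$.

*Step 3: a lower bound on mismatch.* Let $\psi(z)=G(S(1,z))$. Since $G(s)=e(-s)G'(s)$, we have $\psi(z)\le\bar e\,m(1,z)$, where $\bar e$ is the maximum of $e$ on $[-\max f,\,C(1+v)]$. The tail condition gives $\bar e=o(v)$. Also, $|\psi'(z)|\le2L\,m(1,z)$. Integration by parts yields
$$\int_0^1\psi\,dz=2\int_0^1(1-z)\psi\,dz+\int_0^1z(1-z)\psi'\,dz\le2(\bar e+L)\int_0^1(1-z)\,m(1,z)\,dz .$$
The density $\nu^Y$ varies by at most the factor $R$, so
$$v=\frac1\rho\int\psi\,\nu^Y\le2R(\bar e+L)\,\mathcal M .$$
Since $v\to\infty$ and $\bar e=o(v)$, we conclude that $\mathcal M\to\infty$. ∎
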